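# A short proof of the rigidity of equilateral tilings without shared sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach and Tardos, and independently Richter and Wirth, proved that a tiling of the plane by equilateral triangles is periodic and has at most three tile sizes, provided that the sizes are bounded away from zero and no two tiles share a side. Both proofs determine the global combinatorial structure of the tiling and then run a random walk on it. We give a self-contained proof that needs neither step. It rests on one induction and one extremal argument, which ends with the AM–GM inequality for three numbers.

## 1. Introduction

A *tiling* is a family of closed triangles, called *tiles*, that have disjoint interiors and cover the plane. The *size* $|T|$ of an equilateral tile $T$ is its side length. Two tiles *share a side* if the same segment is a full side of both.

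**Theorem** (Pach–Tardos [3, Theorem 3]; Richter–Wirth [4, Theorem 4]). *Suppose that the plane is tiled by equilateral triangles whose sizes are bounded below by a positive constant, and that no two tiles share a side. Then the tiles are translates of at most three triangles, of sizes $a,b,c$ with $a=b+c$, where possibly $b=c$. The tiling is invariant under two linearly independent translations.*

In particular, the plane has no tiling by pairwise noncongruent equilateral triangles with sizes bounded away from zero. This answers a question of Nandakumar (see [3]).

### Previous work

Scherer [5] ruled out tilings by pairwise noncongruent equilateral triangles that have a smallest tile. Aduddell, Ascanio, Deaton and Mann [1] treated tilings with finitely many sizes under a symmetry assumption. We know of two proofs of the full theorem, [3] and [4]. The second also covers convex subsets of the plane, which we do not consider. Both proofs have four stages.

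1. An infinite descent excludes an auxiliary configuration: "improper triangles" in [3], and "$E$-configurations", following Scherer, in [4].
2. Further lemmas or cases derive the local structure from this exclusion.
3. The global combinatorial structure is identified with that of a periodic model. This is indicated by a figure in [3] and built by an iterative labelling in [4].
4. A martingale argument for a directed random walk shows that the large tiles are congruent. In [3] this relies on an extension of Pólya's recurrence theorem.

### What is new

The theorem is not new. The proof is simpler in three ways.

- **Stages 1 and 2 become one induction** (Lemma 1). We take the local structure itself as the induction hypothesis, so no forbidden configuration is needed. This replaces Lemmas 5–9 of [3].
- **Stage 3 is not needed.** We use only a relation obtained by walking once around a small tile.
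- **Stage 4 becomes a local extremal argument** (Lemma 4). It uses no probability and no quoted theorem on recurrence or harmonic functions.

The descent on sizes goes back to Scherer. Overrun sides (called "continuing" in [3]), the division into large and small tiles, and identity (1) below come from [3]. The proof of Lemma 4 is a three-dimensional adaptation of the classical extreme-point approach to Liouville-type theorems [2, 6]. No result from these sources is assumed.

## 2. Large and small tiles

Scale the tiling so that all sizes are at least $1$. A tile that meets a disc of radius $R$ contains a unit triangle lying in the concentric disc of radius $R+1$. By comparing areas, every disc meets only finitely many tiles.

Two tiles are *neighbours* if their boundaries have a segment in common. Any two tiles are joined by a chain of neighbours: follow a segment between interior points that avoids all vertices.

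At a vertex $P$ of a tile, each tile containing $P$ occupies an angle of $60^\circ$ or $180^\circ$. So either six corners meet at $P$, or $P$ is interior to one side and three corners fill the remaining $180^\circ$. In the second case we call these the *middle* corner and the two *outer* corners.

A side $PQ$ is *overrun at $P$* if $P$ is interior to a collinear side of another tile. A side overrun at neither end is *free*. Two facts are immediate.

**(A)** At an outer corner of a tile, exactly one of its two sides is overrun. At any other corner, neither is.

**(B)** If two neighbours have a common vertex and one has an outer corner there, then the other has the middle corner.

Call a tile *large* if all its corners are middle. Call it *small* if all its corners are outer and each side is overrun at exactly one end.

**Lemma 1.** *Every tile is large or small. Each side of a large tile is the union of two sides of small tiles.*

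*Proof.* We use strong induction on $\lfloor |T|\rfloor$. By (A), each corner of $T$ accounts for at most one overrun. So if $T$ has no free side, it is small.

Suppose that $T=ABC$ has a free side $AB$. Then $AB$ is partitioned into full sides of neighbours. There are at least two of them, since no side is shared, so each has size at most $|T|-1$. Each has an outer corner in the interior of $AB$, so none is large. By induction they are all small. There are exactly two, since otherwise one would have a side overrun at both ends. Being small, they have outer corners at $A$ and at $B$, so by (B) the corners of $T$ at $A$ and $B$ are middle.

By (A), the sides $CA$ and $CB$ can now be overrun only at $C$, and not both. Hence one of them is free, and the previous paragraph shows that the corner at $C$ is middle too. Thus $T$ is large. All its sides are free, so the previous paragraph applies to each. ∎

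**Lemma 2.** *If a side $PQ$ of a small tile is overrun at $Q$, then some large tile has a side that starts at $P$ and contains $Q$ in its interior.*

*Proof.* The side is not overrun at $P$, so the neighbour along $PQ$ next to $P$ has a vertex at $P$. By (B) its corner there is middle, so it is large. By Lemma 1 its side is the union of two sides of small tiles, and $PQ$ is the first of them. ∎

So a large tile has six neighbours, all small, and a small tile has three neighbours, all large. Neighbours have parallel sides and point in opposite directions. After a rotation we may therefore assume that all large tiles point up and all small tiles point down.

## 3. Three maps

Each vertex of a large tile $T$ is interior to a side of a unique tile. That tile is large, because it is a neighbour of the two small tiles with outer corners at the vertex. Let $uT$, $vT$, $wT$ be the large tiles obtained in this way from the top, left and right vertex of $T$.

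```
                   *
                  / \
                 /   \
                /     \
         *     /  uT   \
        / \   /         \
       /   \ /           \
      /     E-------A-----*
     /       \  S  / \   /
    /   vuT   \   /   \ /
   /           \ /     *
  *-------------D   T   \
               /         \
              /           \
             B-------------C
```

*Figure 1. Walking around the small tile $S$ gives $wvuT=T$.*

**Lemma 3.** *Every large tile $T$ satisfies*

$$|uT|+|vT|+|wT|=3|T|. \tag{1}$$

*The composition of $u,v,w$ in any order is the identity.*

*Proof.* By Lemma 1, the side of $uT$ through the top vertex of $T$ is made up of sides of the two neighbours of $T$ at that vertex. The same holds for $vT$ and $wT$ at the other two vertices. So the left side of (1) is the sum of the sizes of the six neighbours of $T$, which is the perimeter of $T$.

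Let $S=ADE$ be any neighbour of $T$, with $A$ a vertex of $T$ and $D$ interior to a side of $T$. Since $AD$ is overrun at $D$, fact (A) forces $DE$ to be overrun at $E$, and then $EA$ at $A$. Let $T'$ and $T''$ be the neighbours of $S$ along $EA$ and $DE$. By Lemma 2, the points $A,E,D$ are vertices of $T,T',T''$ and are interior to sides of $T',T'',T$, respectively. Hence each step of the cycle

$$T\to T'\to T''\to T$$

is one of the maps $u,v,w$.

The side passing through a middle corner of a tile is parallel to the opposite side of that tile, so its direction determines which map is used. The three sides of $S$ have different directions, so the cycle uses each map once. The choice of $A$ determines the first map, and the two choices of $S$ at $A$ give different last maps. Thus all six orders occur. ∎

It follows that $u,v,w$ are bijections of the set of large tiles, and that they commute: for example, $uv=w^{-1}=vu$. The cycle above links the three neighbours of any small tile, so following a chain of neighbours also gives:

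**(C)** A function on the large tiles that is invariant under $u,v,w$ is constant.

## 4. The extremal argument

The idea is to look at a tile $T$ for which the ratios $p,q,r$ of $|uT|,|vT|,|wT|$ to $|T|$ are as unequal as possible. Convexity forces the nearby large tiles to have the same ratios. Walking around a small tile then gives $pqr=1$, while (1) gives $p+q+r=3$. Since the extremum need not be attained, we use a sequence of tiles.

**Lemma 4.** *All large tiles have the same size.*

*Proof.* For a large tile $T$, put

$$F(T)=\bigl(p(T),q(T),r(T)\bigr)=\frac{\bigl(|uT|,\,|vT|,\,|wT|\bigr)}{|T|}\in\mathbb R^3 .$$

By (1), the coordinates are positive with sum $3$. Since $wvuT=T$,

$$p(T)\,q(uT)\,r(vuT)=1. \tag{2}$$

Hence $p>1/9$, and likewise $q,r>1/9$. Applying (1) to $uT$, $vT$, $wT$ and using commutativity gives the three coordinates of the identity

$$F(T)=\frac{p(T)}3F(uT)+\frac{q(T)}3F(vT)+\frac{r(T)}3F(wT).$$

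This is a convex combination with weights greater than $1/27$.

Let $M=\sup_T\|F(T)\|\le 3$, where the norm is Euclidean. Every convex combination $y=\sum\lambda_iy_i$ satisfies $\sum\lambda_i\|y_i-y\|^2=\sum\lambda_i\|y_i\|^2-\|y\|^2$. Therefore

$$\|F(gT)-F(T)\|^2\le 27\bigl(M^2-\|F(T)\|^2\bigr)\qquad\text{for } g\in\{u,v,w\}. \tag{3}$$

Choose large tiles $T_n$ such that $F(T_n)$ converges to a point $z=(z_1,z_2,z_3)$ with $\|z\|=M$. By (3), $F(uT_n)\to z$. By (3) applied to $uT_n$, also $F(vuT_n)\to z$. So (2) gives $z_1z_2z_3=1$.

The $z_i$ are nonnegative with sum $3$, so equality holds in the AM–GM inequality. Thus $z=(1,1,1)$ and $M^2=3$. For every large tile $T$ we now have

$$\|F(T)-(1,1,1)\|^2=\|F(T)\|^2-3\le0 .$$

Hence $|uT|=|vT|=|wT|=|T|$, and (C) finishes the proof. ∎

## 5. Proof of the theorem

Let $a$ be the common size of the large tiles. List the six neighbours of a large tile $T$ in cyclic order. Any two consecutive ones make up a side of $T$, $uT$, $vT$ or $wT$, so their sizes add up to $a$. The six sizes therefore alternate. That is, going counterclockwise around $T$, every side is cut into a first piece of the same length $b(T)$ and a second piece of length $a-b(T)$.

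The neighbour to the left of the top vertex of $T$ (the tile $S$ in Figure 1) supplies the first piece of the left side of $T$. It also supplies the first piece of the base of $uT$. Hence $b(uT)=b(T)$. The same argument, rotated by $\pm120^\circ$, applies to $v$ and $w$. By (C), $b(T)$ is a constant $b$. Put $c=a-b$. Every tile is then an upward triangle of size $a$, or a downward triangle of size $b$ or $c$.

Finally, $uT=T+t$, where $t$ is the vector from the division point of the base of $T$ to the top vertex of $T$. This vector is

$$t=\left(\frac a2-b,\ \frac{\sqrt3}{2}\,a\right)\ne0,$$

and it does not depend on $T$. Since $u$ is a bijection, translation by $t$ permutes the large tiles. It carries the six neighbours of $T$ to those of $uT$, so it preserves the whole tiling. In the same way, $v$ gives a translation that preserves the tiling, and its vector is $t$ rotated by $120^\circ$. These two vectors are linearly independent. ∎

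## References

1. R. Aduddell, M. Ascanio, A. Deaton and C. Mann, *Unilateral and equitransitive tilings by equilateral triangles*, Discrete Math. 340 (2017).
2. G. Choquet and J. Deny, *Sur l'équation de convolution $\mu=\mu*\sigma$*, C. R. Acad. Sci. Paris 250 (1960), 799–801.
3. J. Pach and G. Tardos, *Tiling the plane with equilateral triangles*, Geombinatorics 28 (2019), no. 4, 201–209; arXiv:1805.08840.
4. C. Richter and M. Wirth, *Tilings of convex sets by mutually incongruent equilateral triangles contain arbitrarily small tiles*, Discrete Comput. Geom. 63 (2020); arXiv:1711.08903.
5. K. Scherer, *The impossibility of a tessellation of the plane into equilateral triangles whose sidelengths are mutually different, one of them being minimal*, Elem. Math. 38 (1983).
6. L. Tomczak, *A nice application of the Krein–Milman theorem*, expository note, math.berkeley.edu/~ltomczak/notes/KMApp.pdf.

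Theorem and lemma numbers in [3] and [4] refer to the arXiv versions.
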